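\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\def \D {\hbox{d}}
\def \sech{\mathop{\rm sech}\nolimits}
\def \ee {\mathcal{E}}
\def \intIm {I_{\rm m}}
\def \intId {I_{\rm d}}
\def \gl {\gamma_{\rm L}}
\def \gnl{\gamma_{\rm NL}}
\def \eps{\varepsilon}
\def \cA {\mathcal{A}}
\def \cN {\mathcal{N}}

\begin{document}

\title{Ginzburg-Landau equation with constant coefficients
for four-wave mixing with an arbitrary complex response:
derivation and sharp range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study degenerate four-wave mixing (FWM) in the transmission geometry,
in a relaxing medium whose response is any combination of local and nonlocal
parts. The known reductions of this model to the cubic complex
Ginzburg-Landau equation (CGL3) are formal, require a small amplitude, and
leave variable coefficients. We prove that a weak signal of arbitrary temporal
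shape, amplified by a steady pump, obeys a CGL3 equation whose coefficients
are explicit constants, and that this remains true through the complete
depletion of the pump. If depletion occurs after $X$ gain lengths, the error
after $x\ge X$ gain lengths is $O(X^{-1/2}e^{x-X})$, uniformly in time.
This bound is attained, so that the validity ends at
$x=X+\frac12\ln X+O(1)$, and no other constant coefficients are possible.
The grating is obtained in closed form with the same accuracy.
For a pulsed input it is a $\sech$ profile with a moving center.
\end{abstract}

\maketitle

\section{Introduction}

Coherent waves which cross in a photorefractive medium write a grating and are
diffracted by it. The response constant $\gamma$ of the medium is in general
complex, and the grating relaxes in a finite time $\tau$. The exchange of energy
between the waves localizes the grating along the direction of propagation $z$,
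an effect which has been observed \cite{BKMPR}. Since localized states of
dissipative media are commonly described by the cubic complex Ginzburg-Landau
equation (CGL3) \cite{AK2002}, one would like to know whether this equation
governs four-wave mixing (FWM), and with what accuracy.

Conte and Bugaychuk \cite{CB2009} noticed that, for generic $\gamma$, the two
systems have similar singularities. For a purely nonlocal response,
$\Re\gamma=0$, the same authors \cite{BC2009} obtained an equation of CGL3 type
by a multiscale expansion, and they raised the question of a complex $\gamma$.
Similar expansions were later carried out in the reflection geometry, for
complex $\gamma$ in \cite{BC2012} and for two waves in \cite{BT2017}.
None of them comes with an error estimate, and in each of them the cubic
coefficient depends exponentially on the fast variables.
The rigorous theory of the Ginzburg-Landau approximation
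\cite{CE1990,KSM1992,BS2026} does not fill this gap. It concerns small
amplitudes near an instability threshold, whereas here an amplified wave grows
until the pump is exhausted.

In this paper we take $z$ as the evolution variable, the signal amplitude as the
order parameter, and the weakness of the input as the only small parameter.
For a pump of intensity $J$ the result is
\begin{equation}
\frac1\lambda\,\partial_z\psi+\tau\,\partial_t\psi
=\beta(1-|\psi|^2)\psi+\frac{\tau^2}{\beta}\,\partial_t^2\psi,
\label{eqMain}
\end{equation}
in which
\begin{equation}
\lambda=\frac{\tau J}{2}(|\gamma|+\gnl),\qquad
\beta=1+i\omega,\qquad
\omega=-\frac{\gl}{|\gamma|+\gnl},\qquad \gamma=\gl+i\gnl .
\label{eqParam}
\end{equation}
We prove that (\ref{eqMain}) approximates the FWM up to and beyond saturation,
$|\psi|\simeq1$, and we determine the exact order of the error.
The input need not be smooth or slowly varying.

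Several ingredients are classical: the logistic law of steady two-wave mixing
\cite{Yeh1989}, the optimal frequency detuning \cite{RSRH1985}, and the linear
filtering and delay of modulated signals \cite{WS1990,PSSO2003}.
Transients with a depleted pump were studied in \cite{HKF1991}.
We also borrow the idea of describing the decay of an unstable state by a
pointwise nonlinear function of the linear solution \cite{Suzuki1976,KYG1978}.
It has been made rigorous for heat flows with real coefficients
\cite{Chen2004,HLR2022,KL2022}, where the maximum principle is available.
The FWM has neither a maximum principle nor a smoothing effect, and for
$\Re\gamma\ne0$ its depleted state is itself unstable.
Section \ref{secBeyond} deals with these difficulties.

Section \ref{secModel} recalls the model and the earlier reduction.
In section \ref{secExact} we rewrite the model exactly as a propagation equation
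with one parameter. The CGL3 is derived, with its error bound, in section
\ref{secCGL}, and section \ref{secSharp} shows that the result is optimal.

\section{The intrinsic system and its earlier reduction}
\label{secModel}

The four wave amplitudes $A_j$ and the grating amplitude $\ee$ obey
\begin{gather}
\partial_zA_1=-i\ee A_2,\quad
\partial_z\bar A_2=i\ee\bar A_1,\quad
\partial_z\bar A_3=-i\ee\bar A_4,\quad
\partial_zA_4=i\ee A_3,
\label{eqFWM}\\
\partial_t\ee=\gamma\intIm-\ee/\tau,\qquad
\intIm=A_1\bar A_2+\bar A_3A_4 .
\label{eqGrating}
\end{gather}
With $\intId=-|A_1|^2+|A_2|^2-|A_3|^2+|A_4|^2$, they yield the closed intrinsic
system \cite{CB2009}
\begin{equation}
\partial_z\intIm=-i\ee\intId,\qquad
\partial_z\intId=-2i\bar\ee\intIm+2i\ee\overline{\intIm},\qquad
\partial_t\ee=\gamma\intIm-\ee/\tau,
\label{eqIntrinsic}
\end{equation}
for which $4|\intIm|^2+\intId^2=K(t)$ does not depend on $z$.

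For $\Re\gamma=0$ and constant phases, (\ref{eqIntrinsic}) becomes a damped
sine-Gordon equation. Its expansion around a small plane wave of complex wave
number $q$ leads to \cite{BC2009}
\begin{equation}
i\partial_\eta\psi+\frac2{q^3}\partial_\xi^2\psi
+\frac4q\,e^{-2T_0/\tau-2\Im(q)Z_0}|\psi|^2\psi
+2i\frac{\Im q}{|q|^2}\frac{K_2}{K_0}\psi=0 ,
\label{eqOld}
\end{equation}
where $\xi,\eta$ are slow variables and $K_2/K_0$ depends on time.
The variables $T_0=t$ and $Z_0=z$ are the fast ones. For finite $\tau$ the cubic
coefficient of (\ref{eqOld}) thus varies on a shorter scale than the envelope.

We work in $z\ge0$, with $0<\tau<\infty$ and $\intId(0,t)>0$.
The opposite sign is obtained from the exchange $1\leftrightarrow2$,
$3\leftrightarrow4$, which maps $(\intIm,\intId,\ee,\gamma)$ to
$(\overline{\intIm},-\intId,\bar\ee,\bar\gamma)$.
Our only assumption on the medium is $|\gamma|+\gnl>0$.
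It holds whenever $\gl\ne0$. For a purely nonlocal response it says that the weak
beam is the one which receives energy. Every $\gamma\neq0$ is therefore covered.

\section{Derivation of a one-parameter propagation equation}
\label{secExact}

The constants (\ref{eqParam}) satisfy $\lambda\beta^2=-i\gamma\tau J$.
From now on we set $x=\lambda z$, measure $t$ in units of $\tau$, and write
$\sqrt{K}=Jk(t)$ and
\begin{equation}
\intIm=Jk\,e^{i\omega t}a\bar b,\qquad
\intId=Jk\,(|b|^2-|a|^2),\qquad
\ee=i\lambda e^{i\omega t}f,\qquad |a|^2+|b|^2=1 .
\label{eqRep}
\end{equation}
At the entrance we choose $b>0$, so that $a(0,t)=a_0(t)$ and
$b(0,t)=(1-|a_0|^2)^{1/2}$ are determined by $\intIm(0,t)$ and $\intId(0,t)$.
By substitution, and by uniqueness for the linear equations in $z$, the system
(\ref{eqIntrinsic}) is equivalent to
\begin{equation}
a_x=fb,\qquad b_x=-\bar fa,\qquad f_t+\beta f=\beta^2k\,a\bar b .
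\label{eqabf}
\end{equation}
Each of the pairs $(A_1,A_2)$ and $(\bar A_3,\bar A_4)$ is a combination, with
coefficients independent of $z$, of $(e^{i\omega t}a,b)$ and
$(\bar b,-e^{-i\omega t}\bar a)$. With two waves only, $a$ and $b$ are the
normalized signal and pump.

For a grating bounded on $-\infty<t<\infty$, the last equation gives
$f=R(ka\bar b)$, hence
\begin{equation}
a_x=b\,R(ka\bar b),\qquad b_x=-a\,\overline{R(ka\bar b)},\qquad
(Rg)(t)=\beta^2\int_0^\infty e^{-\beta\sigma}g(t-\sigma)\,\D\sigma .
\label{eqProp}
\end{equation}
Let $\|\cdot\|$ denote the norm of $L^\infty(\mathbb R)$ in the variable $t$.
Since $\Re\beta=1$, the operator $R$ is bounded. For bounded $k$,
(\ref{eqProp}) is an ordinary differential equation in $L^\infty$, and it has a
unique solution for all $x\ge0$ because $|a|^2+|b|^2$ is conserved.
A signal switched on at $t=0$ in a blank medium corresponds to $a_0=0$ for $t<0$.

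Integration by parts gives
\begin{equation}
R-\beta=-\beta^{-1}R\,\partial_t,\qquad
R-\beta+\partial_t=\beta^{-2}R\,\partial_t^2 ,
\label{eqR}
\end{equation}
and $R$ multiplies $e^{i\nu t}$ by
\begin{equation}
\Lambda(\nu)=\frac{\beta^2}{\beta+i\nu}=\beta-i\nu-\frac{\nu^2}{\beta+i\nu},
\qquad
\Re\Lambda(\nu)=1-\frac{\nu^2}{|\beta+i\nu|^2}.
\label{eqSymbol}
\end{equation}
Thus $\omega/\tau$ is the detuning of maximal gain, and $\lambda$ is this gain.
For $k=1$, a harmonic input $a_0\propto e^{i\nu t}$ evolves exactly by
$a_x=\Lambda(\nu)(1-|a|^2)a$. When $\Re\Lambda\ne0$ the grating $|f|$ is then a
$\sech$ function of $x$, as in \cite{CB2009,BC2009}. When $\Re\Lambda>0$ the wave
tends to $|a|=1$, so it never saturates at a small amplitude.

It remains to see that (\ref{eqProp}) describes a medium in which some grating is
already present. Consider two solutions of (\ref{eqabf}) for $t\ge0$, with the
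same $a_0$ and $k$, and with $|f-f'|\le\Delta$ at $t=0$.
The matrix of the first two equations is anti-Hermitian. The distance $d$
between $(a,b)$ and $(a',b')$ therefore obeys
$d\le\int_0^x|f-f'|\,\D y$, and $|a\bar b-a'\bar b'|\le\sqrt2\,d$.
With $\kappa=\sqrt2|\beta|^2\|k\|$, the function $u=e^t|f-f'|$ satisfies
$u\le\Delta+\kappa\int_0^t\!\int_0^xu$. Iteration gives
\begin{equation}
|f-f'|\le\Delta e^{-t}\sum_{j\ge0}\frac{(\kappa xt)^j}{j!^2}
\le\Delta e^{-t+2\sqrt{\kappa xt}}\le\Delta e^{2\kappa x-t/2}.
\label{eqForget}
\end{equation}

To sum up, the intrinsic system reduces exactly to (\ref{eqProp}), in which the
medium enters only through the real number $\omega$.
For given entrance data, the solution of (\ref{eqProp}) attracts all others
exponentially in any slab of finite thickness. In particular the $\sech$
gratings are stable against bounded perturbations of the grating of any size.

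\section{Arbitrary complex $\gamma$. From the propagation equation to CGL3}
\label{secCGL}

We compare (\ref{eqProp}) with the scaled form of (\ref{eqMain}),
\begin{equation}
\psi_x+\psi_t=\beta(1-|\psi|^2)\psi+\beta^{-1}\psi_{tt},\qquad
\psi(0,t)=a_0(t).
\label{eqCGL}
\end{equation}
The entrance data are measurable and satisfy, for some $1\le p\le\infty$ and a
small $\delta$,
\begin{equation}
\|a_0\|\le\delta,\qquad \|a_0\|_{L^p}\le\delta,\qquad \|k-1\|\le\delta .
\label{eqData}
\end{equation}
Pulses correspond to $p=1$ and permanent signals to $p=\infty$. We define
\begin{equation}
\eps(x)=(2+x)^{-1/2},\qquad m(x)=\delta e^x\eps^{1/p},\qquad
\rho(x)=m\eps,\qquad m(X)=1 .
\label{eqScales}
\end{equation}
Here $\eps$ is the bandwidth left by the amplification, $m$ bounds the linearly
amplified signal, $\rho$ bounds its time derivative, and
$X\sim\ln(1/\delta)$ is the saturation distance.
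One has $(\ln m)_x\ge3/4$ and $(\ln\rho)_x\ge1/2$.
The positive constants $c,C$ depend only on $\beta$.

The building block is the function $\Phi=(\Phi_1,\Phi_2)$ of one complex variable,
\begin{equation}
\Phi_1(\ell)=\frac{\ell}{(1+|\ell|^2)^{\beta/2}},\qquad
\Phi_2(\ell)=\frac{1}{(1+|\ell|^2)^{\bar\beta/2}},\qquad
P=\Phi_1\bar\Phi_2=\frac{\ell}{(1+|\ell|^2)^{\beta}} .
\label{eqPhi}
\end{equation}
It satisfies $|\Phi_1|^2+|\Phi_2|^2=1$, and its real derivatives of order $j$ are
$O((1+|\ell|)^{-j})$. Its differential, denoted by a prime, obeys
\begin{equation}
\Phi'(\ell)[u]=(u,0)+O(|\ell||u|),\qquad
\Phi'(\ell)[\beta\ell]=Q(\Phi),\qquad
Q(a,b)=(\beta|b|^2a,\,-\bar\beta|a|^2b).
\label{eqConj}
\end{equation}
When dealing with (\ref{eqCGL}) we keep only $\Phi_1$, and
$Q(\psi)=\beta(1-|\psi|^2)\psi$.

The two equations will be treated together, in the form
\begin{equation}
V_x=\cA V+\cN(V).
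\label{eqAbstract}
\end{equation}
For the FWM, $V=(a,b,k)$, $\cA={\rm diag}(R,0,0)$, and the rest state is
$V_*=(0,1,1)$. We omit the third component when $k=1$.
For the CGL3, $V=\psi$, $\cA=\beta-\partial_t+\beta^{-1}\partial_t^2$ and $V_*=0$.
In both cases $\cN$ is a finite sum of bounded real-multilinear expressions in
$V-V_*$, of degree at least two, which commute with time translations and thus
obey the Leibniz rule. On the ball $\|V-V_*\|\le3$ it has a Lipschitz constant
$L$, and
\begin{equation}
\|\cN(V)-\cN(\tilde V)\|\le C(\|V-V_*\|+\|\tilde V-V_*\|)\,\|V-\tilde V\|.
\label{eqLip}
\end{equation}
Note that $|\Phi-V_*|\le2$.
Solutions are defined by the Duhamel formula. They continue, and keep the time
regularity of their data, as long as their norm stays bounded.
Whenever a bound is assumed below to hold ``as long as'', the conclusion improves
on it, so that it holds on the whole interval by continuity.

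We call the data \emph{smooth} if $k=1$, $\|a_0\|_{L^p}\le C\delta$ and
$\|\partial_t^ja_0\|\le C\delta$ for $0\le j\le n$, with $n$ fixed in
(\ref{eqn}) below. The data are assumed smooth until section \ref{secRough}.

\subsection{Linear amplification}

Let $T(x)=e^{xR}$, and let $H(x)$ be the linear propagator of (\ref{eqCGL}).
The symbol of $H(x)$ is $e^{x\Lambda_2}$, with
$\Lambda_2=\beta-i\nu-\nu^2/\beta$, and
\begin{equation}
h(x,t)\equiv H(x)a_0=e^{\beta x}\sqrt{\frac{\beta}{4\pi x}}
\int_{-\infty}^{\infty}e^{-\beta(t-x-\sigma)^2/(4x)}a_0(\sigma)\,\D\sigma .
\label{eqh}
\end{equation}
For $S=T$ or $H$ and $0\le j\le n$, we claim that
\begin{equation}
\|S(x)g\|\le Me^x\|g\|,\qquad
\|\partial_t^jS(x)a_0\|\le Cm\eps^j,\qquad
\|T(x)a_0-h\|\le C\rho ,
\label{eqLinear}
\end{equation}
where $g\in L^\infty$ is arbitrary and $M\ge1$ depends only on $\beta$.

For $x\le1$ this is clear, because $S(x)$ is uniformly bounded and commutes with
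$\partial_t$. For $x\ge1$ we split the symbol with a smooth, compactly supported
cutoff $\chi(\nu)$ equal to $1$ near $0$. We use the fact that the $L^1$ norm of
a kernel is bounded by a multiple of the $H^1$ norm of its symbol.

On the support of $1-\chi$, both $\Re\Lambda$ and $\Re\Lambda_2$ are at most
$1-c$, with $0<c<1$. Moreover $\Lambda$ and $\D\Lambda/\D\nu$ are square
integrable. Hence $(1-\chi)(e^{x\Lambda}-1)$ and $(1-\chi)e^{x\Lambda_2}$ have
$H^1$ norms at most $Cxe^{(1-c)x}$. As the multiplier $1-\chi$ is bounded on
$L^\infty$, the high-frequency part of $S(x)$ has norm at most $Cxe^{(1-c)x}$.
Applied to $g$ or to $\partial_t^ja_0$, it satisfies all three bounds.

For the low-frequency part we factor out $e^{x(\beta-i\nu)}$, which is
$e^{\beta x}$ times a translation, and we set $\nu=\eps\mu$.
Since $1/3\le x\eps^2\le1$, (\ref{eqSymbol}) shows that the remaining symbol of
$\partial_t^jS(x)$ is $\eps^j\varphi(\mu)$, with
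$|\varphi|+|\varphi_\mu|\le Ce^{-c\mu^2}$ uniformly in $x$.
Its kernel is $O(\eps^j)$ in $L^1$ and $O(\eps^{j+1})$ in $L^\infty$, hence
$O(\eps^{j+1/p})$ in $L^{p'}$, where $1/p+1/p'=1$.
H\"older's inequality gives the first two bounds. Finally,
\[
x(\Lambda-\Lambda_2)=\frac{i\,x\eps^3\mu^3}{\beta(\beta+i\eps\mu)} ,
\]
so that the symbol of $T-H$ obeys the same estimate with one more factor $\eps$.
This proves (\ref{eqLinear}).

We now fix $n$, a multiple of $4$, such that
\begin{equation}
n>1+M(L+1).
\label{eqn}
\end{equation}

\subsection{Up to saturation, $x\le X$}

On this interval $m\le1$, $\int_0^Xm\,\D y\le4/3$, and $\rho\le\eps(X)$ is small.
The inequality $\eps(y)\le\eps(x)(1+x-y)^{1/2}$, valid for $y\le x$, gives
\[
\delta^2e^x+\int_0^xe^{x-y}m^2\eps^j\,\D y\le Cm(x)^2\eps(x)^j,\qquad 0\le j\le n.
\]
Gronwall's lemma, applied to $e^{-x}u$, then yields the rule
\begin{equation}
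u(x)\le C\delta^2e^x+C\int_0^xe^{x-y}(mu+m^2\eps^j)\,\D y
\quad\Longrightarrow\quad u\le Cm^2\eps^j .
\label{eqRule}
\end{equation}

Take $W=\Phi(\ell)$, with $\ell=T(x)a_0$ for the FWM and $\ell=h$ for the CGL3,
and let $r=W_x-\cA W-\cN(W)$. For the FWM, (\ref{eqConj}) gives
\[
r=\Phi'(\ell)[(R-\beta)\ell]
-\bigl(\Phi_2\,(R-\beta)P,\;-\Phi_1\overline{(R-\beta)P}\bigr).
\]
The terms linear in $\ell$ cancel, and (\ref{eqR}) shows that
$\|r\|\le C\|\ell\|\|\ell_t\|\le Cm^2\eps$. For the CGL3,
\begin{equation}
r=\Phi_1'[\beta^{-1}h_{tt}]-\beta^{-1}\Phi_1'[h_{tt}]
-\beta^{-1}\Phi_1''[h_t,h_t],\qquad
\|r\|\le C(\|h\|\|h_{tt}\|+\|h_t\|^2)\le C\rho^2 ,
\label{eqResCGL}
\end{equation}
and this holds for all $x\geq0$.

In both cases $\|W-V_*\|\le Cm$ and $\|V(0)-W(0)\|\le C\delta^2$.
As long as $\|V-W\|\le m$, the Duhamel formula and (\ref{eqLip}) show that
$u=\|V-W\|$ satisfies the hypothesis of (\ref{eqRule}) with $j=1$.
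Hence $\|V-W\|\le Cm\rho$, which improves the assumed bound.
With the last inequality of (\ref{eqLinear}) we obtain
\begin{equation}
\|V-\Phi(h)\|\le C\rho,\qquad \|V-V_*\|\le Cm \qquad (x\le X).
\label{eqStage1}
\end{equation}

We also need
\begin{equation}
\|\partial_t^jV\|\le Cm\eps^j\qquad(1\le j\le n,\ x\le X).
\label{eqDer1}
\end{equation}
The linear term $\partial_t^je^{x\cA}V(0)$ satisfies this bound by
(\ref{eqLinear}). If (\ref{eqDer1}) holds for the orders less than $j$, the
Leibniz rule gives
$\|\partial_t^j\cN(V)\|\le Cm\|\partial_t^jV\|+Cm^2\eps^j$.
Rule (\ref{eqRule}), applied to $u=\|\partial_t^j(V-e^{x\cA}V(0))\|$, completes
the induction.

\subsection{Beyond saturation, $x\ge X$}
\label{secBeyond}

Let $\rho(x)\le\rho_0$, with $\rho_0\le1$ to be chosen.
Then $x-X\le\ln(2+X)$, and therefore
\begin{equation}
c\,e^{x-y}\le\rho(x)/\rho(y)\le e^{x-y}\qquad(X\le y\le x).
\label{eqrho}
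\end{equation}
For both equations we now set $W=\Phi(h)$ and $D=V-W$.
Since $m\ge1$, (\ref{eqLinear}) gives $\|\partial_t^jW\|\le C\rho^j$ for $1\le j\le n$.

A direct use of Gronwall's lemma would let $D$ grow at the rate $1+ML$, whereas we
want the rate $1$. We apply it instead to the $n$th derivative, whose expected
rate $n$ is larger. Interpolation then makes the time derivatives of $D$
negligible, and an ordinary differential equation remains at each fixed $t$.

\emph{Time derivatives.}
We argue as long as $\|D\|\le\eta$, where $\eta\le1/2$.
Put $Y^n=\|\partial_t^nV\|$. The Landau-Kolmogorov inequality
\begin{equation}
\|\partial_t^jD\|\le C\|D\|^{1-j/n}\|\partial_t^nD\|^{j/n}
\label{eqLK}
\end{equation}
gives $\|\partial_t^jV\|\le C(\rho+\eta^{1/n^2}Y)^j$ for $1\le j<n$.
Now $\partial_t^n\cN(V)$ is the sum of $\cN'(V)[\partial_t^nV]$ and of terms
containing lower derivatives whose orders add up to $n$. Thus
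\[
\|\partial_t^n\cN(V)\|\le LY^n+C\rho^n+C\eta^{1/n}Y^n\le(L+1)Y^n+C\rho^n ,
\]
once $\eta$ is fixed small enough. By (\ref{eqDer1}), $Y(X)\le C\rho(X)$.
The Duhamel formula and Gronwall's lemma, with the rate $n_0=1+M(L+1)<n$, yield
\[
Y(x)^n\le C\rho(X)^ne^{n_0(x-X)}+C\int_X^xe^{n_0(x-y)}\rho^n\,\D y\le C\rho(x)^n .
\]
Returning to (\ref{eqLK}), we find
\begin{equation}
\|D_t\|\le C\rho\|D\|^{1/2},\qquad \|D_{tt}\|\le C\rho^2 .
\label{eqDt}
\end{equation}

\emph{The residual.}
Let $w=|h|/(1+|h|^2)=|\Phi_1\Phi_2|$. For the FWM, (\ref{eqR}) and
$W_x=Q(W)-W_t+O(\rho^2)$ give
\begin{equation}
r=\bigl(\Phi_2P_t-\partial_t\Phi_1,\;-\Phi_1\bar P_t-\partial_t\Phi_2\bigr)
+O(\rho^2).
\label{eqRes2}
\end{equation}
The displayed terms are real-linear in $h_t$. Their coefficients are $O(|h|)$ for
small $h$ and $O(1/|h|)$ for large $h$. Hence $|r|\le C\rho w+C\rho^2$ at every
point, and by (\ref{eqResCGL}) the same is true for the CGL3.
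Moreover $h_x=\beta h+O(\rho)$ implies $\partial_x\arctan|h|\ge w-C\rho$ almost
everywhere, so that
\begin{equation}
\int_X^xw(y,t)\,\D y\le C\qquad\hbox{for every }t .
\label{eqIntw}
\end{equation}

\emph{The equation at fixed $t$.}
By (\ref{eqR}), the values of $\cA+\cN-Q$ at $V$ and at $W$ differ by at most
$C(\|D_t\|+\|D_{tt}\|+\rho\|D\|)$. With (\ref{eqDt}) and Young's inequality,
\begin{equation}
D_x=Q'(W)[D]+O\bigl(\rho w+\rho^{3/2}+\|D\|^{3/2}\bigr).
\label{eqD}
\end{equation}
Let us show that $Q'(W)$ produces a growth rate at most $1+Cw$ in a suitable norm
$N$.

For the FWM we take $N=|D|$. With $D=(u,v)$,
\[
\Re\langle D,Q'(W)[D]\rangle\le|\Phi_2|^2|u|^2-|\Phi_1|^2|v|^2+4|\beta|w|u||v|
\le(1+2|\beta|w)N^2 .
\]

For the CGL3 we put $I=|W|^2$, $\theta=\Re(\bar WD)$ and
$N^2=|D|^2+|\beta|^2\theta^2$. Here
$Q'(W)[D]=\beta(1-I)D-2\beta W\theta$ and $W_x=\beta(1-I)W+O(\rho)$.
Up to remainders of the type already present in (\ref{eqD}), one has
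$\theta_x=2(1-2I)\theta$, and
\begin{align*}
\tfrac12\partial_x|D|^2&\le(1-I)|D|^2+2|\beta|\sqrt I\,|\theta||D|
\le|D|^2+|\beta|^2\theta^2,\\
\tfrac12\partial_x\theta^2&=-2\theta^2+4(1-I)\theta^2\le-2\theta^2+4w^2|D|^2 .
\end{align*}
We have used $\theta^2\le I|D|^2$ and $I(1-I)=w^2$.
These terms contribute at most $(1+4|\beta|^2w^2)N^2$ to $\frac12\partial_xN^2$.

In both cases $N$ is equivalent to $|D|$, and
\[
N_x\le(1+Cw)N+C\bigl(\rho w+\rho^{3/2}+\|D\|^{3/2}\bigr).
\]
We integrate at fixed $t$, using (\ref{eqStage1}), (\ref{eqrho}) and
(\ref{eqIntw}), and take the supremum over $t$:
\[
\|D(x)\|\le C_1\rho(x)+C_1\int_X^xe^{x-y}\|D\|^{3/2}\,\D y .
\]
The constant $C_1$ does not depend on $\rho_0$. As long as
$\|D\|\le2C_1\rho$, the last term is at most $C\rho^{3/2}$.
We choose $\rho_0$ so small that this is less than $C_1\rho/2$ and that
$2C_1\rho_0<\eta$. Both assumed bounds are then improved, and
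\begin{equation}
\|V-\Phi(h)\|\le C\rho,\qquad
\|\partial_t(V-\Phi(h))\|\le C\rho^{3/2}\qquad(x\ge X,\ \rho\le\rho_0).
\label{eqStage2}
\end{equation}
On both intervals $\|V_t\|\le C\rho$. Hence, by (\ref{eqR}),
$f=R(a\bar b)=\beta P(h)+O(\rho)$.

\subsection{Inputs of arbitrary shape}
\label{secRough}

Let the data satisfy only (\ref{eqData}), and put
$\tilde a_0=(1+\partial_t^n)^{-1}a_0$. The kernel with symbol $1/(1+\nu^n)$ is
integrable, together with its first $n-1$ derivatives, and
$\partial_t^n\tilde a_0=a_0-\tilde a_0$. The data $\tilde a_0$, $\tilde k=1$ are
therefore smooth. Let $\tilde V$ be the corresponding solution.
By (\ref{eqLinear}),
\[
\|S(x)(a_0-\tilde a_0)\|=\|\partial_t^nS(x)\tilde a_0\|\le Cm\eps^n .
\]
The other components of $V(0)-\tilde V(0)$ are $O(\delta)$, and
$\delta\le Cm\eps^n$.

For $x\le X$, let $u=\|V-\tilde V-e^{x\cA}(V(0)-\tilde V(0))\|$.
As long as $u\le m/2$, rule (\ref{eqRule}) applies with $j=n$. It gives
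$u\le Cm^2\eps^n$, and so $\|V-\tilde V\|\le Cm\eps^n\le C\rho$.
For $x\ge X$, as long as $\|V-\tilde V\|\le1/2$, Gronwall's lemma and (\ref{eqn})
give
\[
\|V-\tilde V\|\le C\rho(X)^ne^{(1+ML)(x-X)}\le C\rho(x)^n ,
\]
which is less than $1/2$ after $\rho_0$ is reduced.
Thus $V$, $f$ and $h$ all change by $O(\rho)$ when the data are smoothed.

\subsection{The result}

We have proved the following statement.

\medskip\noindent\textbf{Theorem 1.}
\emph{For every $\beta=1+i\omega$ there are positive constants
$\delta_0,\rho_0,C$ with the following property. Let the entrance data satisfy
(\ref{eqData}) with $\delta\le\delta_0$, and define $X_1$ by
$\rho(X_1)=\rho_0$, so that $X_1=X+\frac12\ln X+O(1)$.
Then the solution $\psi$ of the CGL3 equation (\ref{eqCGL}) exists for
$0\le x\le X_1$, and on this interval the solution of the FWM system
(\ref{eqProp}) satisfies}
\begin{equation}
\|a-\psi\|+\|a-\Phi_1(h)\|+\|b-\Phi_2(h)\|+\|f-\beta P(h)\|\le C\rho(x),
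\label{eqTheorem}
\end{equation}
\emph{with $h$ given by (\ref{eqh}). Here $\rho(x)\le X^{-1/2}$ for $x\le X$,
and $\rho(x)\le X^{-1/2}e^{x-X}$ for $x\ge X$.}
\medskip

For instance, at $x=X+\frac14\ln X$ the error is $O(X^{-1/4})$, while the fraction
of the intensity left in the pump is only $O(X^{-1/2})$ wherever $|h|$ is of order
$m$.

The hypotheses bear on the fields at $z=0$. For two waves these are the inputs.
For four waves they hold, with $p=\infty$ and a multiple of $\delta$, as soon as
$|A_2(0,t)|^2=J$, $|A_1(0,t)|^2\le\delta^2J$, and the conserved backward intensity
$|A_3|^2+|A_4|^2$ is at most $\delta J$. In that case $a_0$ contains the
contribution of the outgoing backward waves, on whose shape nothing has been
assumed.

By (\ref{eqRep}) and (\ref{eqTheorem}), the grating and the net gain are
\begin{equation}
|\ee|=\frac{\lambda|\beta|}{2}\bigl[\sech\ln|h|+O(\rho)\bigr],\qquad
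\intId=-J\bigl[\tanh\ln|h|+O(\rho)\bigr].
\label{eqSech}
\end{equation}
Consider a pulse $a_0=\delta g(t)$, where $\|g\|\le1$, $\|g\|_{L^1}\le1$,
$tg\in L^1$ and $\hat g=\int g\,\D t\ne0$. The time derivative of the kernel in
(\ref{eqh}) is $O(e^x/x)$. For $x\ge1$ and $p=1$, replacing $g$ by $\hat g$ times
a Dirac mass thus changes $h$ by $O(\rho)$, with a constant depending on $g$.
One may then use in (\ref{eqSech})
\begin{equation}
\ln|h|=x-\frac{(t-x)^2}{4x}
+\ln\Bigl(\delta|\hat g|\sqrt{\frac{|\beta|}{4\pi x}}\Bigr).
\label{eqPulse}
\end{equation}
To leading order all such pulses write the same grating, up to a translation.
Its crest moves toward the entrance and then recedes, along a nearly parabolic
path of duration $O(\sqrt X)$ around $t=X$.

\section{Optimality of the error and uniqueness of the CGL3}
\label{secSharp}

Consider first an input with one change of sign,
\begin{equation}
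k=1,\qquad
a_0(t)=\frac\delta4\,X^{-1/(2p)}\frac{t}{\sqrt X}\,e^{-\beta t^2/(4X)} .
\label{eqFlip}
\end{equation}
It satisfies (\ref{eqData}) and is smooth. With $s=t-x$, (\ref{eqh}) gives
\[
h=\mu\,e^{i\omega x}s\,e^{-\beta s^2/(4(X+x))},\qquad
\mu=\frac{\delta\,e^xX^{1-1/(2p)}}{4(X+x)^{3/2}} .
\]
For $X\le x\le X_1$ one has $c\rho\le\mu\le C\rho$ and
$\mu\sqrt X\ge ce^{x-X}$. If $x\ge X+C_2$ with $C_2\geq1$ large, the Gaussian factor
is close to $1$ for $|s|\le2/\mu$. There is then a time $t_0$ at which
$|h(x,t_0)|=1$ and $|h_t(x,t_0)|\ge\mu/2$.

Subtract (\ref{eqCGL}) from the first equation (\ref{eqProp}).
By (\ref{eqR}), (\ref{eqDt}) and (\ref{eqStage2}),
\begin{equation}
(a-\psi)_x=G+O(|a-\psi|+\rho^{3/2}),
\label{eqDiff}
\end{equation}
where
\[
G=\partial_t\Phi_1-\Phi_2P_t
=\Phi_1\left[\frac{\bar hh_t}{1+|h|^2}
+\frac\beta2\,\frac{(1-|h|^2)\,\partial_t|h|^2}{(1+|h|^2)^2}\right].
\]
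At $(x,t_0)$ one has $|G|=2^{-3/2}|h_t|\ge c\rho$.
On the segment $t=t_0$, $x-1\le y\le x$, the functions $h$ and $h_y$ are bounded,
while $h_t$ and $h_{ty}$ are $O(\rho)$. Hence $|G_y|\le C\rho$ there, and for a
small fixed $\sigma$ we get $|\int_{x-\sigma}^xG\,\D y|\ge c\rho(x)$.
Integrating (\ref{eqDiff}) over this interval, and reducing $\rho_0$ to absorb the
term $\rho^{3/2}$, we obtain
\begin{equation}
\sup_{x-1\le y\le x}\|a-\psi\|(y)\ge c\,\rho(x)\qquad(X+C_2\le x\le X_1).
\label{eqLower}
\end{equation}
The breakdown has a simple cause. Near a zero of $h$ the pump is restored during a
time of order $1/\rho$, which at $x=X_1$ has shrunk to the order of the relaxation
time. The same effect of a phase flip is known in stimulated Raman scattering
\cite{DWC1983}.

Next, suppose that the solution of an equation
\begin{equation}
\psi_x+c_1\psi_t=c_0\psi+c_2\psi_{tt}-c_3|\psi|^2\psi,\qquad \psi(0,t)=a_0(t),
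\label{eqOther}
\end{equation}
with complex constants independent of $\delta$, satisfies
$\sup_{x\le X}\|a-\psi\|\to0$ as $\delta\to0$. We only require this for $p=\infty$,
$k=1$ and the harmonic inputs $a_0=\delta e^{i\nu t}$, where
$\nu=\xi/\sqrt X$, $X=\ln(1/\delta)$ and $\xi$ is any fixed real number.

For $\xi=0$, Theorem 1 shows that $e^{-i\omega X}\psi(X+y)$ converges to
$\Phi_1(e^{\beta y})$, uniformly for $-1\le y\le0$. The limit solves both
$\psi_y=(c_0-c_3|\psi|^2)\psi$ and $\psi_y=\beta(1-|\psi|^2)\psi$, and its modulus
is not constant. Hence $c_0=c_3=\beta$.

For general $\xi$, put $\Omega=\beta-ic_1\nu-c_2\nu^2$ and
$\zeta=\delta e^{\Omega X}$. Equation (\ref{eqOther}) then integrates to
\[
\psi(X,t)=e^{i\nu t}\,\zeta\,
\Bigl[1+\frac{|\zeta|^2-\delta^2}{\Re\Omega}\Bigr]^{-\beta/2}.
\]
Theorem 1 gives $a(X,t)=e^{i\nu t}\Phi_1(\zeta_*)+o(1)$, where
$\zeta_*=\delta e^{\Lambda_2(\nu)X}$ has the fixed modulus
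$e^{-\xi^2/|\beta|^2}$. Since $\Re\Omega\to1$ and $\Phi_1$ is a homeomorphism of
the plane onto the open unit disk,
\[
\zeta/\zeta_*=\exp\bigl[-i(c_1-1)\xi\sqrt X-(c_2-\beta^{-1})\xi^2\bigr]
\longrightarrow1\qquad(X\to\infty)
\]
for every $\xi$. This forces $c_1=1$ and $c_2=1/\beta$.
The two results of this section read as follows.

\medskip\noindent\textbf{Theorem 2.}
\emph{For every $\beta$ and $p$, the bound on $a-\psi$ in Theorem 1 is attained by
the input (\ref{eqFlip}), in the sense of (\ref{eqLower}). In particular the error
on $[0,X_1]$ does not tend to zero with $\delta$.
Among the equations (\ref{eqOther}), only (\ref{eqCGL}) approximates the signal
up to saturation for all data (\ref{eqData}).}

\section{Conclusion}

For any complex response and any finite relaxation time, the amplification of a
weak signal in the transmission FWM model is governed by the CGL3 equation
(\ref{eqMain}). In this regime, this answers the question of the complex response
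raised in \cite{BC2009}. The coefficients are constant and uniquely determined,
the amplitude is of order one, and the error and the range of validity are known
up to constants. For a purely nonlocal response $\beta=1$, and the coefficients
are real.

The scope of the result should be kept in mind. The pump is nearly steady and the
contrast at the entrance is weak, so that the feedback due to strong backward
waves prescribed at the exit face is not treated. The error decreases slowly with
the input amplitude, like $[\ln(1/\delta)]^{-1/2}$, and Theorem 2 shows that this
is inherent in the CGL3. Lastly, diffusion shapes the signal during the long
linear stage, and the cubic term acts during depletion. Both are needed at leading
order, but the approximation ends, in general, before they balance each other.
The holes and fronts of the CGL3, which rely on such a balance, therefore cannot
be transferred to the FWM on the strength of this reduction.
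The localized states which it does provide are the gratings
(\ref{eqSech})--(\ref{eqPulse}).

\end{document}
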